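\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\be}{\overline{\epsilon}}

\title{A short proof of the asymptotics of randomized tests\\ in sampling without replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorems of Li, Zhu, and Hayashi on one-sided testing in sampling without replacement. In their test, $n$ out of $n+1$ exchangeable binary variables are observed, each observed failure is ignored with probability $\lambda$, and at most $l$ recorded failures are allowed. The theorems describe the upper confidence limit for the unobserved variable when $l$ is linear in $n$ or constant, and the significance level is fixed or exponentially small. We show that both the worst-case distribution and the value of the limit can be read off from one quantity, the ratio of a binomial distribution function to its last term. The proof quotes only Stirling's formula and the Berry--Esseen theorem.
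\end{abstract}

\section{Introduction}
This paper concerns the following testing problem. An adversary prepares $n+1$ binary variables, and we observe $n$ of them, chosen at random. If few failures appear, we want to conclude that the remaining variable is unlikely to be a failure. The problem arises in the verification of quantum states supplied by an untrusted party \cite{ZH,LZH23,Zhang}. Zhu and Hayashi \cite{ZH} solved it for tests that allow no failure.

Li, Zhu, and Hayashi \cite{LZH} treated an arbitrary number $l$ of allowed failures. They showed that ignoring each observed failure with probability $\lambda>0$ greatly improves the upper confidence limit. Their main result \cite[Theorem 3.1]{LZH} gives the asymptotics of this limit when $l$ is proportional to $n$, and a parallel result \cite[Theorem 5.1]{LZH} covers constant $l$. The later paper \cite{LZH23} imports the analysis of \cite{LZH}, and we know of no other proof.

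The original proof first determines the boundary of a polygon by means of monotonicity results from a separate paper on binomial tails \cite{ZLH}. For an exponentially small significance level, it then passes through nonasymptotic bounds, which rest on sharp tail estimates from \cite{ZLH} and on two theorems about binomial medians \cite{KB,Now}. This part is carried out once for each regime. For a fixed significance level, it uses an Edgeworth expansion together with the Berry--Esseen theorem.

In this paper, we replace these tools by two identities. Put $\nu=1-\lambda$, and let $R_z$ be the ratio $P(S\le l)/P(S=l)$ for a binomial variable $S$ with parameters $z$ and $\nu$. The $z$th edge of the polygon has slope
\[
\frac{n-z+R_z/\nu}{n-z+(z-l)/\lambda},
\]
and the confidence limit at its $z$th vertex is
\[
\frac{z}{n+1-\nu(n+1-z)/R_{z-1}}.
\]
In the first expression the numerator decreases with $z$ and the denominator increases, which solves the optimization problem. The second expression reduces the asymptotics to evaluating $R_z$ near a quantile. For an exponentially small significance level this is the summation of a geometric series, and one argument covers both regimes. For a fixed significance level it is the normal approximation.

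Several ingredients come from earlier work. The polygon was introduced in \cite{ZH} and extended to $l>0$ in \cite{LZH}. The exact formula and the comparison with neighboring vertices are \cite[Theorem 6.4 and Corollary 6.6]{LZH}. The comparison of a binomial tail with a geometric series is classical \cite{Bah}, and the monotonicity and the limit of $R_z$ appear in \cite[Lemmas 3.1 and 3.3]{ZLH}. All the facts we need from these papers are proved below. Our contribution is the form of the two identities and the short derivation that they allow.

The remaining sections are arranged as follows. Section \ref{S2} defines the test and fixes the notation. Sections \ref{S3} and \ref{S4} state the theorems for the linear and the constant regime. Section \ref{S5} computes the upper confidence limit exactly, and Section \ref{S6} deduces the theorems. Section \ref{S7} concludes. Appendix \ref{SA} records the textbook approximations of the binomial distribution that we use.

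\section{Problem setting}\label{S2}

\subsection{Formulation}
Let $0\le l<n$ be integers, and put $N:=n+1$. Let ${\cal Q}_N$ be the set of permutation invariant distributions of $(Y_1,\dots,Y_N)\in\{0,1\}^N$. We call the value $1$ a failure. Given $0\le\lambda<1$, each failure among $Y_1,\dots,Y_n$ is recorded independently with probability $\nu:=1-\lambda$. The test is passed when the number $L$ of recorded failures is at most $l$. The upper confidence limit at significance level $0<\delta\le 1$ is
\begin{equation}
\be_\lambda(l,n,\delta):=\max_{Q\in{\cal Q}_N}\big\{Q(Y_N=1\mid L\le l)\ \big|\ Q(L\le l)\ge\delta\big\}.
\end{equation}
The choice $\lambda=0$ gives the deterministic test.

\subsection{Notation used throughout}
We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and
$D(p\|p'):=p\ln\frac{p}{p'}+(1-p)\ln\frac{1-p}{1-p'}$ for the binary relative entropy.

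Let $b_z$ and $B_z$ be the probabilities that exactly $l$, respectively at most $l$, out of $z$ failures are recorded:
\begin{equation}
b_z:=\binom zl\nu^l\lambda^{z-l},\qquad B_z:=\sum_{j=0}^l\binom zj\nu^j\lambda^{z-j}.
\end{equation}
Thus $b_z=0$ for $z<l$ and $B_z=1$ for $z\le l$, and we keep these values for $z=-1$.

Suppose now that $0<\lambda<1$. Then
\begin{equation}\label{rec}
B_z-B_{z+1}=\nu b_z\quad(z\ge-1),\qquad z\,b_{z-1}=\frac{z-l}{\lambda}\,b_z\quad(z\ge l).
\end{equation}
The first relation holds because an additional failure pushes the count above $l$ exactly when the count was $l$ and the new failure is recorded. The second is immediate from the definition of $b_z$. Dividing each term of $B_z$ by the last one, we get
\begin{equation}\label{series}
R_z:=\frac{B_z}{b_z}=\sum_{j\ge0}\ \prod_{i=1}^{j}\frac{\lambda(l+1-i)}{\nu(z-l+i)}\qquad(z\ge l),
\end{equation}
where the terms with $j>l$ vanish. Every term is nonincreasing in $z$, and hence so is $R_z$.

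For $0<\delta<1$, let $z^*$ be the least integer with $B_{z^*}\le\delta$, and put $z_*:=z^*-1$. Then $z_*\ge l$ and $B_{z^*}\le\delta<B_{z_*}$.

\section{Asymptotics in the linear regime}\label{S3}
In this regime the threshold is $l=\lceil\nu sn\rceil$, where $0\le s<1$ is fixed.

\subsection{Preparations}
For $0<\lambda,\delta<1$, put $q:=\Phi^{-1}(\delta)$ and
\begin{equation}\label{defC}
C(\lambda,s,\delta):=(1-s)\sqrt{\frac{\nu s}{\lambda}}\,\frac{\phi(q)}{\delta}-q\sqrt{\frac{\lambda s}{\nu}}.
\end{equation}
The function $\psi(\delta):=\phi(q)/(\delta q)$ decreases from $\infty$ to $0$ on $(1/2,1)$. We denote its inverse on this interval by $\psi^{-1}$.

For $t>s$, put $I(t):=tD(\nu s/t\,\|\,\nu)$. Its derivative is $\ln\frac{t-\nu s}{\lambda t}>0$, and $I$ increases from $0$ to $\infty$ on $(s,\infty)$. Hence each $r>0$ determines a unique $\tau>s$ with $I(\tau)=r$, and
\begin{equation}\label{tau1}
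\tau\le1\iff r\le D(\nu s\|\nu).
\end{equation}
In the notation of \cite{LZH}, $\tau=r\,t_{\rm D}(\nu s/r,\nu)$. We define
\begin{equation}
E_{\lambda,s}(r):=\frac{\tau-\nu s}{\lambda-\nu s+\nu\tau}.
\end{equation}

\subsection{Upper confidence limit}
\begin{theorem}[{\cite[Theorem 3.1]{LZH}}]\label{T1}
Fix $0\le s<1$ and $0<\lambda<1$, and let $n\to\infty$.
\begin{enumerate}
\item[(a)] Fix $0<\delta<1$, and put $\upsilon_n:=\lceil sn\rceil-sn$. Then
\begin{align}
\be_0(\lceil sn\rceil,n,\delta)&=
\begin{cases}
\dfrac s\delta+\Big(\dfrac{1-s+s^2-\delta}{\delta(1-s)}+\dfrac{\upsilon_n}{\delta}\Big)\dfrac1n+O(n^{-2})& s<\delta,\\[2mm]
1& s\ge\delta,
\end{cases}\label{1a0}\\
\be_\lambda(\lceil\nu sn\rceil,n,\delta)&=s+\frac{C(\lambda,s,\delta)}{\sqrt n}+O(n^{-1}).\label{1a}
\end{align}
Moreover, $C(\lambda,s,\delta)\ge0$ whenever $\delta\le\psi^{-1}\big(\frac{\lambda}{\nu(1-s)}\big)$.
\item[(b)] Fix $r>0$. Then
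\begin{align}
\be_0(\lceil sn\rceil,n,\rme^{-rn})&=1,\label{1b0}\\
\be_\lambda(\lceil\nu sn\rceil,n,\rme^{-rn})&=
\begin{cases}
E_{\lambda,s}(r)+o(1)& r\le D(\nu s\|\nu),\\
1& r>D(\nu s\|\nu).
\end{cases}\label{1b}
\end{align}
\end{enumerate}
\end{theorem}
Here and in Theorem \ref{T2}, the value $1$ is taken exactly for all sufficiently large $n$.

\begin{remark}
In \cite{LZH} the boundary case $s=\delta$ is included in the first line of \eqref{1a0}. That line would then read $1+(1-s+\upsilon_n)/(sn)+O(n^{-2})$, which exceeds $1$. We have therefore moved this case to the second line.
\end{remark}

\section{Asymptotics in the constant regime}\label{S4}
In this regime the threshold does not depend on $n$. For $0<\lambda,\delta<1$, define
\begin{equation}
G(l,\delta,\lambda):=\frac{(B_{z_*}-\delta)\,z^*B_{z_*}+(\delta-B_{z^*})\,z_*B_{z_*-1}}{\delta\,(B_{z_*}-B_{z^*})}.
\end{equation}

\begin{theorem}[{\cite[Theorem 5.1]{LZH}}]\label{T2}
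Fix an integer $l\ge0$ and $0<\lambda<1$, and let $n\to\infty$.
\begin{enumerate}
\item[(a)] Fix $0<\delta<1$. Then
\begin{align}
\be_0(l,n,\delta)&=\frac{l+1-\delta}{\delta n}+O(n^{-2}),\label{2a0}\\
\be_\lambda(l,n,\delta)&=\frac{G(l,\delta,\lambda)}{n}+O(n^{-2}).\label{2a}
\end{align}
\item[(b)] Fix $r>0$. Then
\begin{align}
\be_0(l,n,\rme^{-rn})&=1,\label{2b0}\\
\be_\lambda(l,n,\rme^{-rn})&=
\begin{cases}
\dfrac{r}{r+\lambda(\ln\lambda^{-1}-r)}+o(1)& r\le\ln\lambda^{-1},\\[2mm]
1& r>\ln\lambda^{-1}.
\end{cases}\label{2b}
\end{align}
\end{enumerate}
\end{theorem}
The statement in \cite{LZH} takes $l=k_0$ for the deterministic test and $l=\lceil\nu k_0\rceil$ for the randomized test. It has the weaker remainder $o(n^{-1})$ in (a).

\section{Computation of the upper confidence limit}\label{S5}

\subsection{Region approach}
An element of ${\cal Q}_N$ is specified by an arbitrary distribution of $Z:=Y_1+\dots+Y_N$. Given $Z=z$, we have $Y_N=0$ with probability $(N-z)/N$, and then $z$ failures are observed. Otherwise $z-1$ failures are observed. Therefore
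\begin{equation}\label{gh}
\begin{split}
g_z&:=Q(Y_N=0,\ L\le l\mid Z=z)=\frac{N-z}{N}B_z,\\
h_z&:=Q(L\le l\mid Z=z)=\frac{N-z}{N}B_z+\frac zNB_{z-1}.
\end{split}
\end{equation}
Note that $g_N=0$ and $h_l=1$. Let $\Gamma$ be the polygonal line that joins, in this order, the points
\[
(0,0),\ (h_N,g_N),\ (h_{N-1},g_{N-1}),\ \dots,\ (h_l,g_l).
\]

\begin{lemma}\label{Jensen}
If $\Gamma$ is the graph of a convex function $\zeta$ on $[0,1]$, then
$\be_\lambda(l,n,\delta)=1-\zeta(\delta)/\delta$, and this value is nonincreasing in $\delta$.
\end{lemma}

\begin{proof}
We have $g_z\ge\zeta(h_z)$ for all $z$. Indeed, equality holds for $z\ge l$, while $h_z=1$ and $g_z>g_l$ for $z<l$. Since $\zeta$ is convex and $\zeta(0)=0$, the ratio $\zeta(x)/x$ is nondecreasing. If $p:=Q(L\le l)=\mathbb E h_Z\ge\delta$, Jensen's inequality gives
\[
Q(Y_N=0\mid L\le l)=\frac{\mathbb E g_Z}{p}\ge\frac{\zeta(p)}{p}\ge\frac{\zeta(\delta)}{\delta}.
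\]
When $\delta\ge h_N$, equality is attained by letting $Z$ take two consecutive values in $\{l,\dots,N\}$ with $\mathbb E h_Z=\delta$. When $\delta<h_N$, it is attained by $Z=N$, since both sides then vanish.
\end{proof}

\subsection{Case with $\lambda=0$}
Here $B_z=0$ for $z>l$, so the vertices of $\Gamma$ are $(0,0)$, $(\frac{l+1}N,0)$, and $(1,\frac{N-l}N)$. Thus $\zeta(x)=\frac{N-l}{n-l}\max\{0,x-\frac{l+1}N\}$, which is convex. Since $(N-l)(l+1)=l(n-l)+N$, Lemma \ref{Jensen} gives
\begin{equation}\label{det}
\be_0(l,n,\delta)=
\begin{cases}
1&\delta\le\frac{l+1}{N},\\[1mm]
\dfrac{l}{\delta N}+\dfrac{1-\delta}{\delta(n-l)}&\delta>\frac{l+1}{N}.
\end{cases}
\end{equation}

\subsection{Case with $\lambda>0$}
\begin{theorem}\label{exact}
For $0<\lambda<1$, the line $\Gamma$ is the graph of a convex function $\zeta$. Consequently, $\be_\lambda(l,n,\delta)=1-\zeta(\delta)/\delta$ for $0<\delta\le1$.
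\end{theorem}

\begin{proof}
By \eqref{rec} and \eqref{gh}, $Nh_z=NB_z+\nu zb_{z-1}$. Using \eqref{rec} again, we find for $l\le z\le n$ that
\begin{align*}
N(g_z-g_{z+1})&=\nu(n-z)b_z+B_z,\\
N(h_z-h_{z+1})&=\nu(n-z)b_z+\nu zb_{z-1}=\nu b_z\Big(n-z+\frac{z-l}{\lambda}\Big).
\end{align*}
Both differences are positive, and their quotient is
\begin{equation}\label{slope}
\frac{g_z-g_{z+1}}{h_z-h_{z+1}}=\frac{n-z+R_z/\nu}{n-z+(z-l)/\lambda}.
\end{equation}
As $z$ grows, the numerator decreases by \eqref{series}, and the denominator increases because $\lambda<1$. The first edge of $\Gamma$ is horizontal. The following edges correspond to $z=n,n-1,\dots,l$, so their slopes are positive and increasing.
\end{proof}

At $\delta=h_z$ with $l\le z\le N$, the upper confidence limit therefore equals
\begin{equation}\label{vertex}
\epsilon_z:=1-\frac{g_z}{h_z}=\frac{z}{N-\nu(N-z)\,b_{z-1}/B_{z-1}},
\end{equation}
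where we used $N(h_z-g_z)=zB_{z-1}$ and $Nh_z=NB_{z-1}-\nu(N-z)b_{z-1}$.

\begin{corollary}\label{squeeze}
Let $0<\lambda,\delta<1$. If $z^*>n$, then $\be_\lambda(l,n,\delta)=1$. If $z^*\le n$, then $h_{z^*+1}\le\delta<h_{z^*-1}$ and
\begin{equation}
\epsilon_{z^*-1}\le\be_\lambda(l,n,\delta)\le\epsilon_{z^*+1}.
\end{equation}
\end{corollary}

\begin{proof}
If $z^*>n$, then $\delta<B_n=h_N$, so $\zeta(\delta)=0$. Otherwise, the bounds $B_z\le h_z\le B_{z-1}$ from \eqref{gh} give $h_{z^*+1}\le B_{z^*}\le\delta<B_{z^*-1}\le h_{z^*-1}$. The claim follows from the monotonicity in Lemma \ref{Jensen}.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S6}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of \eqref{1a0} and \eqref{1b0}]
Put $l=sn+\upsilon_n$ in \eqref{det}. The number $(l+1)/N$ exceeds $s$, tends to $s$, and is at least $1/N$. Hence the value is $1$ when $\delta\le s$, and also for large $n$ when $\delta=\rme^{-rn}$. For fixed $\delta>s$ and large $n$, the value is
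\[
\frac{sn+\upsilon_n}{\delta(n+1)}+\frac{1-\delta}{\delta((1-s)n-\upsilon_n)}
=\frac s\delta+\frac{\upsilon_n-s}{\delta n}+\frac{1-\delta}{\delta(1-s)n}+O(n^{-2}),
\]
which is the first line of \eqref{1a0}.
\end{proof}

\begin{proof}[Proof of \eqref{1a} and of the sign of $C$]
If $\delta\le1/2$, then $q\le0$ and \eqref{defC} is nonnegative. If $\delta>1/2$, then $C$ is a nonnegative multiple of $\psi(\delta)-\frac{\lambda}{\nu(1-s)}$. This proves the claim about the sign.

If $s=0$, then $C=0$ and $z^*$ does not depend on $n$. Corollary \ref{squeeze} and \eqref{vertex} then give $0\le\be_\lambda\le\epsilon_{z^*+1}=O(n^{-1})$, as required. For $s>0$ we proceed in two steps.

\medskip\noindent\textbf{Step 1:} We show that, for $|z-z^*|\le2$,
\begin{equation}\label{clt}
z=sn-q\sqrt{\frac{\lambda sn}{\nu}}+O(1),\qquad
\frac{b_z}{B_z}=\frac{\phi(q)}{\delta\sqrt{\lambda\nu sn}}+O(n^{-1}).
\end{equation}
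Since $z^*>l\ge\nu sn$, Lemma \ref{binom}(a) gives $b_z=O(n^{-1/2})$ for all such $z$. By \eqref{rec} and $B_{z^*}\le\delta<B_{z^*-1}$, it follows that $B_z=\delta+O(n^{-1/2})$. Applying Lemma \ref{binom}(a) again and inverting $\Phi$ near $\delta$, we get
\[
x_z:=\frac{l-\nu z}{\sqrt{\lambda\nu z}}=q+O(n^{-1/2}).
\]
The definition of $x_z$ can be written as $z=sn-x_z\sqrt{\lambda z/\nu}+O(1)$. As $x_z$ is bounded, this implies $\sqrt z=\sqrt{sn}+O(1)$. Substituting back gives the first part of \eqref{clt}. The second part now follows from Lemma \ref{binom}(b).

\medskip\noindent\textbf{Step 2:} We evaluate the two bounds in Corollary \ref{squeeze}. Since $s<1$, we have $z^*\le n$ for large $n$. For $z=z^*\pm1$, inserting \eqref{clt} into \eqref{vertex} gives
\[
\epsilon_z=\Big(s-q\sqrt{\frac{\lambda s}{\nu n}}\Big)\Big(1+\frac{\nu(1-s)\phi(q)}{\delta\sqrt{\lambda\nu sn}}\Big)+O(n^{-1})
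=s+\frac{C(\lambda,s,\delta)}{\sqrt n}+O(n^{-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{1b}]
Let $\delta=\rme^{-rn}$. We use only that $l/n\to\nu s$, so the result holds for every such sequence of thresholds.

\medskip\noindent\textbf{Step 1:} We show that, if $z/n\to t>s$, then
\begin{equation}\label{ld}
R_z\to\frac{t-\nu s}{t-s},\qquad -\frac1n\ln B_z\to I(t).
\end{equation}
For each fixed $i$, the $i$th factor in \eqref{series} tends to $\theta:=\lambda s/(t-\nu s)<1$. The $j$th term lies between $0$ and the $j$th power of the first factor. By dominated convergence, $R_z\to1/(1-\theta)$, which is the first limit. The second follows from $B_z=R_zb_z$ and Lemma \ref{binom}(c).

\medskip\noindent\textbf{Step 2:} We locate $z^*$ and apply Corollary \ref{squeeze}. If $s<t<\tau<t'$, then \eqref{ld} gives $B_{\lfloor tn\rfloor}>\delta>B_{\lfloor t'n\rfloor}$ for large $n$. Hence $z^*/n\to\tau$. Recall the equivalence \eqref{tau1}.

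If $\tau>1$, then $z^*>n$ for large $n$, and $\be_\lambda=1$. If $\tau\le1$, then \eqref{vertex} and \eqref{ld} give, along those $n$ with $z^*\le n$,
\[
\epsilon_{z^*\pm1}\to\frac{\tau}{1-\nu(1-\tau)\frac{\tau-s}{\tau-\nu s}}=\frac{\tau-\nu s}{\lambda-\nu s+\nu\tau}=E_{\lambda,s}(r).
\]
There can be infinitely many other values of $n$ only when $\tau=1$. For these values, $\be_\lambda=1=E_{\lambda,s}(r)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Eqs.~\eqref{2a0} and \eqref{2b0} are immediate from \eqref{det}. Since $l/n\to0$, the proof of \eqref{1b} applies with $s=0$. In this case $D(0\|\nu)=\ln\lambda^{-1}$ and $\tau=r/\ln\lambda^{-1}$, which gives \eqref{2b}.

\begin{proof}[Proof of \eqref{2a}]
Now $z^*$ does not depend on $n$. By Theorem \ref{exact}, $N\delta\,\be_\lambda(l,n,\delta)=F(\delta)$, where $F(x):=N(x-\zeta(x))$ interpolates linearly between the points $(h_z,zB_{z-1})$.

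Write $\delta=\alpha B_{z_*}+(1-\alpha)B_{z^*}$ with $0\le\alpha<1$, and put $\delta':=\alpha h_{z_*}+(1-\alpha)h_{z^*}$. Then
\[
F(\delta')=\alpha z_*B_{z_*-1}+(1-\alpha)z^*B_{z_*}=\delta\,G(l,\delta,\lambda).
\]
Since $h_z=B_z+O(n^{-1})$ for fixed $z$, we have $\delta'=\delta+O(n^{-1})$. Both $\delta$ and $\delta'$ lie in $[h_{z^*+1},h_{z_*}]$ by Corollary \ref{squeeze}. The two slopes of $F$ on this interval stay bounded, because $h_z-h_{z+1}\to\nu b_z>0$ for $z=z_*,z^*$. Hence $F(\delta)=\delta\,G(l,\delta,\lambda)+O(n^{-1})$, and division by $N\delta$ gives \eqref{2a}.
\end{proof}

\section{Conclusion}\label{S7}
We have reproved the exact formula and both asymptotic theorems of \cite{LZH}. The monotonicity of $R_z$ identifies the worst-case distribution through \eqref{slope}. The size of $R_z$ near $z^*$ gives the upper confidence limit through \eqref{vertex}. No refined tail bound, median estimate, or Edgeworth expansion is needed.

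\appendix
\section{A useful lemma}\label{SA}
\begin{lemma}\label{binom}
Fix $0<\lambda<1$, and put $x_z:=(l-\nu z)/\sqrt{\lambda\nu z}$. As $z\to\infty$, the following estimates hold uniformly in $0\le l\le z$.
\begin{enumerate}
\item[(a)] $B_z=\Phi(x_z)+O(z^{-1/2})$ and $b_z=O(z^{-1/2})$.
\item[(b)] $b_z=\phi(x_z)/\sqrt{\lambda\nu z}+O(z^{-1})$, provided that $x_z$ stays bounded.
\item[(c)] $\ln b_z=-zD(l/z\,\|\,\nu)+O(\ln z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Berry--Esseen theorem \cite[Section XVI.5]{Feller} concerns a sum of $z$ independent copies of a nondegenerate variable with finite third absolute moment. It states that the distribution function of the standardized sum differs from $\Phi$ by $O(z^{-1/2})$, uniformly on the real line. This gives the first part of (a). The second part follows because $b_z$ is a jump of this distribution function and $\Phi$ is continuous.

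For $0<l<z$, Stirling's formula $m!=\sqrt{2\pi m}\,(m/\rme)^m\rme^{O(1/m)}$ gives
\[
b_z=\sqrt{\frac{z}{2\pi l(z-l)}}\ \exp\Big\{-zD\Big(\frac lz\Big\|\nu\Big)+O\Big(\frac1l+\frac1{z-l}\Big)\Big\}.
\]
This proves (c), which holds without error term when $l=0$ or $l=z$. If $x_z$ is bounded, then $l/z=\nu+u$ with $u=x_z\sqrt{\lambda\nu/z}=O(z^{-1/2})$. Hence $l(z-l)/z=\lambda\nu z\,(1+O(z^{-1/2}))$. Also $D(\nu+u\|\nu)=u^2/(2\lambda\nu)+O(|u|^3)$, so the exponent is $-x_z^2/2+O(z^{-1/2})$. This proves (b).
\end{proof}

\end{document}
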